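\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}

\title[Zero-temperature limits of the kagome antiferromagnet]{Zero-temperature limits and unsaturated order of the classical kagome antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which ground states of the classical Heisenberg antiferromagnet on the kagome lattice are selected by thermal fluctuations. In every Gibbs state, each finite coplanar pattern occurs with a density that stays bounded below as the temperature tends to zero. Every zero-temperature limit of translation-invariant Gibbs states has the whole set of coplanar ground states as its support. The proofs combine a power counting at the singularities of the set of ground states, uniform in the volume, with a reflection argument for Gibbs states. As applications, we show that the limit has positive chirality entropy and that the $\sqrt3\times\sqrt3$ ordered moment does not saturate. The latter decides between conflicting predictions in the physics literature.
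\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the triangular lattice with vertex set $\Z[\zeta]$, where $\zeta=e^{2\pi i/3}$, and place a spin $S_e\in\Sp$ on each edge $e$. The energy of a finite union of faces $\Lambda$ is
\begin{equation}\label{eq:H}
H_\Lambda(S)=\frac12\sum_{f\subset\Lambda}|L_f|^2,\qquad L_f=\sum_{e\subset f}S_e .
\end{equation}
The midpoints of the edges form the kagome lattice. Up to an additive constant, \eqref{eq:H} is the sum of $S_e\cdot S_{e'}$ over its nearest-neighbor pairs, so this is the \emph{classical kagome Heisenberg antiferromagnet}. At inverse temperature $\beta$ its partition function is
\[
Z_\Lambda(\beta)=\int e^{-\beta H_\Lambda}\,\dd\sigma,
\]
where $\sigma$ is the product, over the edges of $\Lambda$, of normalized area measures. By a \emph{Gibbs state} we mean an infinite-volume Gibbs measure in the sense of Dobrushin, Lanford and Ruelle.

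The ground states are the configurations with $L_f=0$ for all $f$, and the coplanar ones have a discrete description. A \emph{coloring} is a map $c$ from the edges to $\Z/3$ that takes three different values on each face. It defines the ground state $S^c_e=(\zeta^{c(e)},0)\in\C\times\mathbb{R}$, and the set of coplanar ground states is
\[
\mathcal{C}=\{\rho S^c:\ c\text{ a coloring},\ \rho\in SO(3)\}.
\]
Every permutation of the colors is induced by a rotation. The number of colorings grows exponentially with the volume \cite{Ba}. Two of them have standard names: the \emph{$q=0$ coloring}, which colors each edge by its direction, and the \emph{$\sqrt3\times\sqrt3$ coloring} $c_*$, in which any two adjacent faces are mirror images of each other.

The model is the standard example of order by disorder in a highly frustrated magnet. Chalker, Holdsworth and Shender \cite{CHS} argued by counting soft modes that thermal fluctuations favor $\mathcal C$. All colorings have the same harmonic spectrum, so this count does not tell which of them survive as $\beta\to\infty$. That question has been debated since 1992, see \cite{HR,RB,Zh,He,SL,CM,GS}. Henley's effective Hamiltonian \cite{He} and the simulations of Chern and Moessner \cite{CM} point to a random coloring with a small $\sqrt3\times\sqrt3$ ordered moment. Recently, Glittum and Sylju{\aa}sen \cite{GS} concluded instead, from an expansion in the number of spin components, that this moment saturates at zero temperature. Rigorous proofs of order by disorder, such as \cite{BCK,BCN}, treat models in which the selection is already visible in the harmonic approximation. We have found no rigorous treatment of the limit $\beta\to\infty$ for \eqref{eq:H} in the literature.

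\medskip

The main theorem says that no coplanar pattern disappears. For a finite set of edges $D$ and a coloring $c$, put
\[
d_D(S,c)=\min_{\rho\in SO(3)}\max_{e\in D}|S_e-\rho S_e^c|.
\]
Let $V_n=\{x\in\Z[\zeta]:|x|\le n\}$ and $(\tau_xS)_e=S_{e+x}$.

\begin{theorem}\label{thm:1}
For every coloring $c$ and every finite set of edges $D$ there is $\delta>0$ with the following property. For each $\eta>0$ there is $\beta_0$ such that every Gibbs state $\mu$ at $\beta\ge\beta_0$ satisfies
\[
\liminf_{n\to\infty}\frac{\#\{x\in V_n: d_D(\tau_xS,c)<\eta\}}{\#V_n}\ge\delta\qquad\mu\text{-almost surely}.
\]
\end{theorem}

No invariance of $\mu$ is assumed, and $\delta$ depends on neither $\eta$ nor $\beta$. If $\mu$ is translation-invariant, then Fatou's lemma gives
\begin{equation}\label{eq:prob}
\mu\big(d_D(S,c)<\eta\big)\ge\delta .
\end{equation}

The next theorem identifies the selected ground states. A \emph{zero-temperature limit} is a weak limit of translation-invariant Gibbs states along a sequence $\beta\to\infty$. Such limits exist by compactness.

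\begin{theorem}\label{thm:2}
The support of every zero-temperature limit is exactly $\mathcal C$.
\end{theorem}

Both theorems rest on an estimate of the fluctuations around $\mathcal C$. Orient each edge in the direction $1$, $\zeta$ or $\zeta^2$, so that each face is bounded by a directed cycle. Let $e^+$ and $e^-$ be the edges that follow $e$ in its two faces, and put
\[
t_e=|\det(S_{e^+},S_e,S_{e^-})|.
\]
In a ground state, $t_e$ is $3/4$ times the sine of the angle between the spin planes of these two faces. Let $\Delta_n$ be the triangle with vertices $0$, $n$, $ne^{i\pi/3}$. It carries $N_n=3n(n+1)/2$ spins.

\begin{theorem}\label{thm:3}
There is an absolute constant $C$ such that, for all $\beta\ge1$,
\begin{equation}\label{eq:free}
\Big|\lim_{n\to\infty}\frac1{N_n}\log Z_{\Delta_n}(\beta)+\frac{11}{12}\log\beta\Big|\le C .
\end{equation}
Moreover, if $K\ge2$ and $\beta\ge K^8$, then for every translation-invariant Gibbs state $\mu$ and every edge $e$,
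\begin{equation}\label{eq:angle}
\mu\big(K^{-1}\le\beta^{1/4}t_e\le K\big)\ge1-\frac{C}{\log K}.
\end{equation}
\end{theorem}

The exponents $11/12$ and $1/4$ are those predicted by the mode counting of \cite{CHS}.

\subsection{Comment on the proofs}
In a fixed volume, $Z_\Lambda$ is a Laplace integral with an analytic phase, and resolution of singularities \cite{At,BG} gives asymptotics of the form $\beta^{-\lambda}(\log\beta)^k$. One ground state can therefore outweigh another by a power of $\beta$ or only by a logarithm, and both possibilities must be ruled out. Proposition~\ref{prop:main} does the required power counting in explicit coordinates, uniformly in the volume and with no logarithmic loss. Its analytic input is a bound for a sublevel set operator, of the kind studied in \cite{CCW,PSS}. It follows that changing finitely many colors costs a bounded factor. The map that performs the change is the Monte Carlo move of \cite{CM}, which is based on a symmetry found in \cite{HM}.

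This is not enough, because some colorings, such as $q=0$, admit no finite change at all. We therefore reflect Gibbs states to create large symmetric patches, inside which any pattern can be inserted. The argument is a form of reflection positivity \cite{FILS}, a method that was extended to all translation-invariant states in \cite{BK}. Gluing conditionally independent copies is a known device in entropy proofs of graph inequalities, see \cite{CL}.

\subsection{Applications}

\subsubsection{The ordered moment}
For a face $f$ and a lattice parallelogram $\Lambda$ with $|\Lambda|$ faces, put
\[
M_f=\frac{\sqrt2}{3}\sum_{e\subset f}\zeta^{-c_*(e)}S_e\in\C^3,\qquad M_\Lambda=\frac1{|\Lambda|}\sum_{f\subset\Lambda}M_f ,
\]
where the spins are regarded as vectors in $\mathbb{R}^3\subset\C^3$. This is the $\sqrt3\times\sqrt3$ order parameter. It satisfies $|M_\Lambda|\le1$, with equality in the states $\rho S^{c_*}$.

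\begin{corollary}\label{cor:moment}
There are $\delta>0$ and $\beta_0$ such that the following holds for $\beta\ge\beta_0$. Let $\mu$ be a translation-invariant Gibbs state, or the Gibbs measure on the torus $\T/n\Z[\zeta]$ with $3\mid n$ and $n\ge\log\beta$. Then
\[
\mu(|M_\Lambda|)\le1-\delta
\]
for every lattice parallelogram $\Lambda$, including the whole torus in the second case.
\end{corollary}

The bound is uniform in $\Lambda$. It thus applies far below the correlation length and is not an effect of the Mermin--Wagner theorem. It shows that the saturation reported in \cite{GS} does not occur in the thermodynamic limit, in agreement with \cite{He,CM}.

\subsubsection{Residual entropy}
Let $\omega_e=1$ if $S_{e^+}\cdot S_{e^-}>0$, and $\omega_e=0$ otherwise. In a coplanar ground state, $\omega_e=1$ exactly when the two faces at $e$ have opposite chiralities.

\begin{corollary}\label{cor:entropy}
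There is $\delta>0$ such that, under every zero-temperature limit, the field $(\omega_e)$ has entropy at least $\delta$ per vertex. In particular, no zero-temperature limit is concentrated on the periodic ground states.
\end{corollary}

\subsection{Remaining questions}
We do not decide whether the limiting ordered moment is nonzero, as predicted in \cite{HR,He,CM}, or whether the zero-temperature limit is unique. Our results say nothing about the transition at positive temperature proposed in \cite{GS}, and we have not tried to obtain realistic values of $\delta$.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} develops the combinatorial, probabilistic and analytic tools. The three theorems are proved in Section~\ref{sec:proofs}, and the two corollaries in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\beta\ge1$ and $\eps=\beta^{-1/2}$. We write $X\lesssim Y$ when $X\le CY$ with an absolute constant $C$.

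\subsection{Blocks and Gibbs states}
Fix an integer $r\ge1$ and put $\Delta=\Delta_r$. Let $W=W_r$ be the group generated by the reflections in the sides of $\Delta$. The images of $\Delta$ under $W$ tile the plane. We call them \emph{blocks}, and we call the lines containing their sides \emph{mirrors}. Each block $B$ equals $w_B\Delta$ for a unique $w_B\in W$. The translations in $W$ form a lattice $\Gamma$ of index $6$, which contains $3r$ and $i\sqrt3\,r$. The six blocks around a common corner represent the six $\Gamma$-orbits of blocks.

For a function $G$ of the spins and $w\in W$, let $G^w(S)=G(S\circ w)$. If $G$ depends only on the spins in $\Delta$, we write $G_B=G^{w_B}$. A \emph{block interaction} is a continuous function $U$ of the spins in $\Delta$. It assigns to a finite union of blocks $\Lambda$ the energy $U_\Lambda=\sum_{B\subset\Lambda}U_B$ and the partition function $Z_\Lambda[U]=\int e^{-U_\Lambda}\dd\sigma$. The antiferromagnet is the case $U=\beta H_\Delta$, for any $r$.

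Let $\mathcal G(U)$ be the set of $\Gamma$-invariant Gibbs states for $U$. It is nonempty and compact. For a continuous local function $G$, put
\[
\langle G\rangle_U=\max_{\mu\in\mathcal G(U)}\mu(G),\qquad
P(U,G)=\lim_\Lambda\frac{6}{\#\{B\subset\Lambda\}}\log\int\exp\Big(-U_\Lambda+\sum_\gamma G^\gamma\Big)\dd\sigma .
\]
The sum is over those $\gamma\in\Gamma$ for which $G^\gamma$ depends only on spins in $\Lambda$, and the limit is taken along any van Hove sequence. We use two standard facts.
\begin{itemize}
\item[(G1)] For any Gibbs state $\mu$ for $U$, the marginal $\mu_\Lambda$ has density $e^{-U_\Lambda+O(|\partial\Lambda|)}/Z_\Lambda[U]$ with respect to $\sigma$. The implied constant depends only on $U$.
\item[(G2)] The function $t\mapsto P(U,tG)$ is convex, and its right derivative at $0$ is $\langle G\rangle_U$.
\end{itemize}
The first is immediate from the definition of a Gibbs state. The second is the identification of invariant Gibbs states with tangent functionals to the pressure, see \cite[Chapters 15 and 16]{Ge}.

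\subsection{Colorings and folds}
A \emph{fold} along a line is the map that fixes one of the two closed half-planes and reflects the other onto it.

\begin{lemma}\label{lem:fold}
Let $T$ be a tile of a regular triangular tiling and $\mathcal Y$ a finite set of tiles. Some finite sequence of folds along lines of the tiling takes every tile in $\mathcal Y$ onto $T$.
\end{lemma}

\begin{proof}
A tile other than $T$ is separated from $T$ by one of the three side lines of $T$. Fold along this line towards $T$. The center of that tile moves strictly closer to the center of $T$, and no center moves farther away. The distances lie in a discrete set, so the procedure ends.
\end{proof}

The next proof uses the correspondence between colorings and foldings of $\T$, see \cite{HR,DG}. The statement is related to Fisk's results on Kempe equivalence \cite{Fi}.

\begin{lemma}\label{lem:color}
Let $a$ and $c$ be $W$-invariant colorings. There is a coloring $a'$ that differs from $a$ on finitely many edges and agrees with $c$ on $\Delta$ up to a permutation of the colors.
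\end{lemma}

\begin{proof}
Write $a\prec b$ if, for every finite $D$, some coloring differs from $a$ on finitely many edges and agrees with $b$ on $D$ up to a permutation. This relation is transitive. Indeed, a finite change of $b$ can be carried out in any coloring that agrees with $b$ on all faces containing a changed edge. It is therefore enough to show that $a\prec c_*$ and $c_*\prec a$ for every $W$-invariant $a$.

Fix two colors $j,k$, and join two faces if their common edge has one of these colors. The components of this $2$-regular graph are the \emph{$jk$-loops}. Exchanging $j$ and $k$ on a union of $jk$-loops gives a new coloring.

In a $W$-invariant coloring all loops are finite. To see this, consider a loop that meets $\Delta$ without being contained in it. A maximal arc of the loop in $\Delta$ leaves $\Delta$ through two sides, possibly equal. The reflections in these sides generate a group of order $2$ or $6$. By invariance, the images of the arc under this group make up the whole loop. Consequently, if two $W$-invariant colorings $a,b$ differ by an exchange on a union of $jk$-loops, then $a\prec b$ and $b\prec a$: one makes the exchange only on the loops that meet $D$.

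Any map from the vertices of $\Delta$ to $\Z[\zeta]$ that sends each face onto a face defines a coloring of $\Delta$, in which $e$ has color $j$ if its image is parallel to $\zeta^j$. This coloring extends uniquely to a $W$-invariant one. The coloring $a$ arises in this way from the map $X$ with $X(0)=0$ whose increment along each oriented edge $e$ is $\zeta^{a(e)}$. This map exists because the increments around each face sum to zero.

Compose $X$ with a fold along a line $\ell$ of $\T$, and let $j,k$ be the colors of the two directions not parallel to $\ell$. The colors $j$ and $k$ are exchanged on the faces whose images are reflected. An edge separating such a face from one of the others is mapped into $\ell$, so it has the third color. Hence the new $W$-invariant coloring differs from the old one by an exchange on a union of $jk$-loops. By Lemma~\ref{lem:fold}, after finitely many such steps all faces of $\Delta$ have the same image. The coloring is then $c_*$ up to a permutation.
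\end{proof}

\subsection{Reflecting a Gibbs state}

\begin{lemma}\label{lem:reflect}
Let $\theta$ be the reflection in a mirror, and let $D$ be a finite set of edges in one of the closed half-planes that the mirror bounds. There is $\kappa=\kappa(r,\theta,D)>0$ such that
\[
\langle GG^\theta\rangle_U\ge\kappa\langle G\rangle_U^2
\]
for every block interaction $U$ and every continuous function $G\ge0$ of the spins in $D$.
\end{lemma}

\begin{proof}
A symmetry of the tiling turns $U$ into another block interaction, so we may assume that the mirror is the real axis and that $D$ lies in the strip $0\le\operatorname{Im}z\le h$, where $h$ is a positive multiple of $\sqrt3\,r$. Let $\mu\in\mathcal G(U)$.

Let $Q$ be the union of the blocks in the strip whose centers have real part in $[0,n]$. Put $Q_j=Q+ijh$ and $\Lambda=Q_0\cup\dots\cup Q_{2n-1}$. Let $I_j$ be the set of edges common to $Q_{j-1}$ and $Q_j$, so that $I_j=I_0+ijh$. Let $g_j\in W$ be the translation by $ijh$ if $j$ is even, and let $g_j=g_{j+1}\theta$ if $j$ is odd. Then $g_jQ=Q_j$. The maps $g_{j-1}$ and $g_j$ agree on $I_0$ if $j$ is even, and on $I_1$ if $j$ is odd.

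Transport $\mu_Q$ to $Q_j$ by $g_j$. Consecutive measures have the same marginal on $I_j$. Let $\nu$ be the law on $\Lambda$ obtained by gluing them as a Markov chain. Its density is the product of the $2n$ densities on the $Q_j$, divided by the product of the $2n-1$ common marginal densities.

Write $\Ent=-\int p\log p\,\dd\sigma$ for the entropy of a density $p$. All entropies below are finite by (G1). Since $\mu$ is invariant under translation by $ih$, strong subadditivity gives
\begin{equation}\label{eq:ent}
\Ent(\nu)=2n\Ent(\mu_Q)-(2n-1)\Ent(\mu_{I_0})\ge\Ent(\mu_\Lambda).
\end{equation}
Since $g_j\in W$, we also have
\begin{equation}\label{eq:energy}
\nu(U_\Lambda)=2n\,\mu(U_Q)=\mu(U_\Lambda).
\end{equation}

Let $0<j<2n$ be even, let $\tau$ be a translation by a multiple of $3r$ with $\tau D\subset Q$, and put $\gamma=g_j\tau\in\Gamma$. Under $\nu$, the configurations $S\circ g_j$ and $S\circ g_{j-1}$ on $Q$ both have law $\mu_Q$. They agree on $I_0$ and are conditionally independent given the spins there. As $\gamma\theta=g_{j-1}\tau$, it follows that
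\[
\nu\big((GG^\theta)^\gamma\big)=\mu\big(\mu(G^\tau\mid S|_{I_0})^2\big)\ge\mu(G)^2 .
\]
There are $(1+o(1))n^2/(3r)$ such $\gamma$. For $t>0$, Jensen's inequality together with \eqref{eq:ent} and \eqref{eq:energy} now gives
\[
\log\int\exp\Big(-U_\Lambda+t\sum_\gamma(GG^\theta)^\gamma\Big)\dd\sigma
\ge\Ent(\mu_\Lambda)-\mu(U_\Lambda)+(1+o(1))\frac{tn^2}{3r}\mu(G)^2 .
\]
By (G1), $\Ent(\mu_\Lambda)-\mu(U_\Lambda)=\log Z_\Lambda[U]+O(n)$. The area of $\Lambda$ is $(2+o(1))hn^2$. Letting $n\to\infty$, we obtain
\[
P(U,tGG^\theta)\ge P(U,0)+t\kappa\,\mu(G)^2,\qquad\kappa=\frac{\sqrt3\,r}{4h}.
\]
The lemma follows from (G2).
\end{proof}

\begin{corollary}\label{cor:reflect}
For every finite set of blocks $\mathcal Y$ there are $\kappa>0$ and $k\ge1$ such that
\[
\Big\langle\prod_{B\in\mathcal Y}\chi_B\Big\rangle_U\ge\kappa\langle\chi\rangle_U^k
\]
for every block interaction $U$ and every continuous function $0\le\chi\le1$ of the spins in $\Delta$.
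\end{corollary}

\begin{proof}
Let $\pi$ be a fold along a mirror with reflection $\theta$, and put $G=\prod_{B\in\pi\mathcal Y}\chi_B$. Since $\mathcal Y\subset\pi\mathcal Y\cup\theta\pi\mathcal Y$, we have $\prod_{B\in\mathcal Y}\chi_B\ge GG^\theta$. By Lemma~\ref{lem:reflect}, the statement for $\pi\mathcal Y$ implies the statement for $\mathcal Y$. Lemma~\ref{lem:fold} thus reduces it to the trivial case $\mathcal Y=\{\Delta\}$.
\end{proof}

\subsection{Power counting near the coplanar states}
We use Schur's test in the following form, which is a consequence of the Cauchy--Schwarz inequality. If $\mathcal K\ge0$ is a kernel and $0<w(\varphi,\varphi')<\infty$ almost everywhere, then the $L^2$ operator norm satisfies
\begin{equation}\label{eq:schur}
\|\mathcal K\|^2\le\Big(\operatorname*{ess\,sup}_\varphi\int\mathcal Kw\,\dd\varphi'\Big)\Big(\operatorname*{ess\,sup}_{\varphi'}\int\mathcal Kw^{-1}\,\dd\varphi\Big).
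\end{equation}

\begin{example}
The set $\{|\varphi\varphi'|\le\eps\}\subset[-1,1]^2$ has area of order $\eps\log(1/\eps)$, where the logarithm comes from the crossing of the two axes. However, \eqref{eq:schur} with $w=|\varphi/\varphi'|^{1/2}$ shows that its indicator function has operator norm at most $4\sqrt\eps$. A long chain of such crossings therefore does not produce one logarithm per crossing.
\end{example}

For $b\in\Sp$, let $n_b(\varphi)$, $\varphi\in\mathbb R/2\pi\Z$, parametrize the great circle orthogonal to $b$, with $\partial_\varphi n_b=b\times n_b$. The pairs of unit vectors $x,y$ with $b+x+y=0$ are
\[
x_b(\varphi)=-\tfrac12b+\tfrac{\sqrt3}2n_b(\varphi),\qquad y_b(\varphi)=-\tfrac12b-\tfrac{\sqrt3}2n_b(\varphi).
\]
Given $b,b'\in\Sp$, write $y=y_b(\varphi)$ and $x=x_{b'}(\varphi')$, and put
\[
F=y\cdot x+\tfrac12,\qquad F_1=\partial_\varphi F=\det(b,y,x),\qquad F_2=\partial_{\varphi'}F=\det(b',x,y).
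\]

\begin{lemma}\label{lem:kernel}
Let $q=(|F_1|+\eps)(|F_2|+\eps)/\eps$. Uniformly in $b$ and $b'$, the kernel
\[
\mathcal K_{b,b'}(\varphi,\varphi')=(1+|F|/\eps)^{-2}(q+q^{-1})^{1/4}
\]
has operator norm $\lesssim\sqrt\eps$.
\end{lemma}

\begin{proof}
If $F=F_1=F_2=0$, then $x$ and $y$ span a plane containing $b$ and $b'$. In that case $|\partial_\varphi\partial_{\varphi'}F|=|(b\times y)\cdot(b'\times x)|=3/4$. By compactness there is an absolute $c_0\in(0,1)$ such that
\begin{equation}\label{eq:mixed}
|\partial_\varphi\partial_{\varphi'}F|\ge\tfrac12\qquad\text{whenever }|F|,|F_1|,|F_2|\le c_0 .
\end{equation}
We restrict the kernel to each of three regions that cover the torus. In each case we bound the first factor in \eqref{eq:schur}; the second is handled by exchanging the variables.

\medskip\noindent
\textbf{Case 1: $|F|>c_0$.} Since $\eps\le q\le4/\eps$, the kernel is $\lesssim\eps^{7/4}$, and we take $w=1$.

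\medskip\noindent
\textbf{Case 2: $q\ge c_0$.} Take $w=(|F_2|+\eps)^{1/2}(|F_1|+\eps)^{-1/2}=(|F_2|+\eps)(\eps q)^{-1/2}$. Then
\[
\mathcal Kw\lesssim\eps^{-1/2}(1+|F|/\eps)^{-2}(|F_2|+\eps).
\]
For fixed $\varphi$, the function $F$ is a trigonometric polynomial of degree at most one in $\varphi'$, so it is monotone on each of two complementary arcs. Changing variables to $F$ in the term containing $|F_2|$, we get $\int\mathcal Kw\,\dd\varphi'\lesssim\sqrt\eps$.

\medskip\noindent
\textbf{Case 3: $|F|\le c_0$ and $q<c_0$.} Here $|F_1|,|F_2|\le q$, so \eqref{eq:mixed} applies. Also $|F_1F_2|\le\eps q\le\eps$. With $w=|F_2/F_1|^{1/2}$ we have
\[
\mathcal Kw\lesssim\eps^{1/4}|F_2|^{1/4}|F_1|^{-3/4}.
\]
Fix $\varphi$ with $y\neq\pm b'$, which excludes at most two values. Then $F_2$ is a sinusoid in $\varphi'$ with mean zero and amplitude $A>0$. The set where $|\partial_{\varphi'}F_1|\ge1/2$ consists of at most two arcs. On each of them $|F_1|\ge|\varphi'-\varphi_0|/2$, where $\varphi_0$ minimizes $|F_1|$ on the arc. Cut the arcs into a bounded number of intervals, on each of which $|F_2|$ is comparable to $A|\varphi'-\varphi_1|$ for some zero $\varphi_1$ of $F_2$. After the substitution $\varphi'-\varphi_0=(\eps/A)^{1/2}s$, the contribution of one interval is
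\[
\lesssim\sqrt\eps\int_{|s||s-s_1|\le C}|s-s_1|^{1/4}|s|^{-3/4}\,\dd s
\]
for some $s_1\in\mathbb R$ and an absolute constant $C$. This integral is bounded uniformly in $s_1$. For $|s_1|\le1$ the domain is bounded. Suppose that $|s_1|>1$. Where $|s|\le|s_1|/2$ we have $|s|\lesssim1/|s_1|$, which contributes $\lesssim|s_1|^{1/4}|s_1|^{-1/4}=1$. Elsewhere $|s-s_1|\lesssim1$ and the integrand is bounded.
\end{proof}

For an edge $e$ with faces $f,f'$, we regularize $\beta^{1/4}t_e$ by setting
\[
u_e=\eps^{-1/2}\big(t_e+\eps+|L_f|+|L_{f'}|\big).
\]
Define
\[
Y_n=\frac\beta2H_{\Delta_n}+\frac1{18}\sum_e|\log u_e|,
\]
where the sum is over the interior edges of $\Delta_n$.

\begin{proposition}\label{prop:main}
There is an absolute constant $C$ such that, for all $n\ge1$ and $\beta\ge1$,
\begin{align}
\int e^{Y_n-\beta H_{\Delta_n}}\,\dd\sigma&\le C^{n^2}\eps^{(11n^2+n)/4},\label{eq:upper}\\
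Z_{\Delta_n}(\beta)&\ge C^{-n^2}\eps^{(11n^2+9n)/4}.\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
The first two steps prove \eqref{eq:upper}, and the third proves \eqref{eq:lower}.

\medskip\noindent
\textbf{Step 1: Reduction to one row.}
Each interior edge of $\Delta_n$ belongs to exactly one downward face. Let $g$ be a downward face, and let $u_1,u_2,u_3$ be the values of $u$ on its edges, indexed by direction. For $\{i,j,k\}=\{1,2,3\}$ put
\[
R_k(g)=u_iu_j+(u_iu_j)^{-1}.
\]
Since $u_i^2=(u_iu_j)(u_iu_k)(u_ju_k)^{-1}$, we have $2|\log u_i|\le\log(R_1R_2R_3)$ for each $i$. Hence
\[
\exp\Big(\frac1{18}\sum_i|\log u_i|\Big)\le(R_1R_2R_3)^{1/12}.
\]
Put $\lambda_f=1+|L_f|/\eps$, so that $e^{-\beta|L_f|^2/4}\lesssim\lambda_f^{-12}$. By H\"older's inequality and the rotational symmetry of $\Delta_n$, it suffices to bound
\begin{equation}\label{eq:holder}
\int\prod_f\lambda_f^{-12}\prod_gR(g)^{1/4}\,\dd\sigma ,
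\end{equation}
where $f$ runs over all faces, $g$ runs over the downward faces, and $R(g)$ is formed from the two non-horizontal edges of $g$.

The integrand is a product over the horizontal rows of faces. A row consists of upward faces $f_1,\dots,f_m$ and downward faces $g_1,\dots,g_{m-1}$. Let $b_i,x_i,y_i$ be the bottom, left and right spins of $f_i$. Then $g_i$ carries $y_i$, $x_{i+1}$ and a top spin $v_i$, which is a bottom spin of the next row. We claim that, for all $b_1,\dots,b_m$,
\begin{equation}\label{eq:row}
\int\prod_{i=1}^m\lambda_{f_i}^{-12}\prod_{i=1}^{m-1}\lambda_{g_i}^{-12}R(g_i)^{1/4}\,\dd\sigma(x,y,v)\le C^m\eps^{3m+5(m-1)/2}.
\end{equation}
Granting this, we integrate \eqref{eq:holder} one row at a time, starting from the top. The exponents in \eqref{eq:row} for $m=1,\dots,n$ add up to $(11n^2+n)/4$, which gives \eqref{eq:upper}.

\medskip\noindent
\textbf{Step 2: The estimate for a row.}
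Two spins $S,S'$ of a face $f$ satisfy $\big||S+S'|-1\big|\le|L_f|$, and therefore
\begin{equation}\label{eq:120}
|S\cdot S'+\tfrac12|\le\tfrac32|L_f|.
\end{equation}
Let $\varphi_i$ be the longitude of $x_i$ around the axis $b_i$. By \eqref{eq:120} and the definition of $L_{f_i}$,
\[
|x_i-x_{b_i}(\varphi_i)|+|y_i-y_{b_i}(\varphi_i)|\lesssim|L_{f_i}|.
\]
Evaluate $F,F_1,F_2,q$ at $(b_i,b_{i+1},\varphi_i,\varphi_{i+1})$, and put $\ell_i=\lambda_{f_i}\lambda_{g_i}\lambda_{f_{i+1}}$. Applying \eqref{eq:120} to $g_i$ gives $1+|F|/\eps\lesssim\ell_i$.

Let $e$ be the edge carrying $y_i$. Replacing $S_{e^\pm}$ in the definition of $t_e$ by the third spin of the same face $f$ changes $t_e$ by at most $|L_f|$. Thus $t_e$ is within $|L_{f_i}|+|L_{g_i}|$ of $|\det(b_i,y_i,x_{i+1})|$. It follows that $\sqrt\eps\,u_e$ and $|F_1|+\eps$ differ by $\lesssim\eps\ell_i$. Both numbers are at least $\eps$, so their ratio and its inverse are $\lesssim\ell_i$. The same holds for $F_2$ and the edge carrying $x_{i+1}$. Hence $R(g_i)\lesssim\ell_i^2(q+q^{-1})$, and
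\[
R(g_i)^{1/4}\lesssim\ell_i^3\,\mathcal K_{b_i,b_{i+1}}(\varphi_i,\varphi_{i+1}).
\]
Each face occurs in at most two of the $\ell_i$, so a factor $\lambda^{-6}$ remains for every face.

A ball of radius $s$ in $\mathbb R^3$ meets $\Sp$ in area $\lesssim s^2$. Integrating $\lambda_{g_i}^{-6}$ over $v_i$ therefore gives $\lesssim\eps^2$. By \eqref{eq:120},
\[
\lambda_{f_i}^{-6}\lesssim\lambda_{f_i}^{-4}\big(1+|b_i\cdot x_i+\tfrac12|/\eps\big)^{-2},
\]
and $\dd\sigma(x_i)=\dd(b_i\cdot x_i)\,\dd\varphi_i/4\pi$. Integrating over $y_i$ and then over $b_i\cdot x_i$ gives $\lesssim\eps^3$. The left side of \eqref{eq:row} is thus at most
\[
C^m\eps^{3m+2(m-1)}\int\prod_{i=1}^{m-1}\mathcal K_{b_i,b_{i+1}}(\varphi_i,\varphi_{i+1})\,\dd\varphi_1\cdots\dd\varphi_m .
\]
The last integral is at most $2\pi\prod_i\|\mathcal K_{b_i,b_{i+1}}\|$, so Lemma~\ref{lem:kernel} gives \eqref{eq:row}.

\medskip\noindent
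\textbf{Step 3: The lower bound.}
Fix a coloring $a$ and use the coordinates
\begin{equation}\label{eq:coord}
S_e=\big(\sqrt{1-z_e^2}\,\zeta^{a(e)}e^{i\alpha_e},\,z_e\big),\qquad\dd\sigma(S_e)=\frac{\dd z_e\,\dd\alpha_e}{4\pi}.
\end{equation}
If $|\alpha_e|\le\eps$, $|z_e|\le\sqrt\eps$ and $|\sum_{e\subset f}z_e|\le\eps$ for all $e$ and $f$, then $|L_f|\le7\eps$ for all $f$. Write $z=\nabla h+\xi$, where $h$ is a function on the vertices with $h(0)=0$, $\nabla h$ is its increment along oriented edges, and $\xi$ vanishes on a fixed spanning tree. The map $(h,\xi)\mapsto z$ and its inverse have integer matrices, so it preserves volume. The conditions on $z$ hold if $|h|\le\sqrt\eps/3$ and $|\xi|\le\eps/3$. There are $3n(n+1)/2$ variables $\alpha$, $n^2$ variables $\xi$ and $n(n+3)/2$ variables $h$. Multiplying the lengths of their ranges gives \eqref{eq:lower}.
\end{proof}

From now on we consider block interactions of the form
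\begin{equation}\label{eq:U}
U=\beta H_\Delta+\psi,\qquad\psi\text{ continuous},\quad0\le\psi\le1 .
\end{equation}

\begin{corollary}\label{cor:tight}
There is $C_r$, depending only on $r$, such that for all $U$ as in \eqref{eq:U}, all $\mu\in\mathcal G(U)$, all faces $f$ and all edges $e$,
\begin{equation}\label{eq:tight}
\mu(\beta|L_f|^2)+\mu(|\log u_e|)\le C_r .
\end{equation}
\end{corollary}

\begin{proof}
Let $n$ be a multiple of $r$. The terms $\psi_B$ contribute between $0$ and $n^2$ to $U_{\Delta_n}$. By (G1) and Proposition~\ref{prop:main}, $\mu(e^{Y_n})\le C^{n^2}\eps^{-2n}e^{O(n)}$, where $C$ is absolute and the $O(n)$ term may depend on $U$. Jensen's inequality gives $\limsup_nn^{-2}\mu(Y_n)\le\log C$. All terms of $Y_n$ are nonnegative, and each $\Gamma$-orbit of faces or edges has $(1+o(1))n^2/(6r^2)$ members in $\Delta_n$. The bound follows from the $\Gamma$-invariance of $\mu$.
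\end{proof}

\subsection{Changing the coloring}
Let $\Lambda$ be a lattice triangle and $K\ge1$. We call $S$ \emph{$K$-regular on $\Lambda$} if $|L_f|\le K\eps$ for all faces of $\Lambda$ and $t_e\le K\sqrt\eps$ for all interior edges of $\Lambda$. By \eqref{eq:tight}, the probability of this event tends to $1$ as $K\to\infty$, uniformly in $\beta$, $\psi$ and $\mu\in\mathcal G(U)$.

Let $e_0,e_1$ be the two boundary edges at a fixed corner of $\Lambda$. When $S_{e_0}$ and $S_{e_1}$ are linearly independent, they determine a positively oriented orthonormal frame in which $S_{e_0}=(1,0)\in\C\times\mathbb R$ and $S_{e_1}$ is horizontal with positive imaginary part. We call it the \emph{corner frame}.

\begin{lemma}\label{lem:recolor}
There are $C,\eps_0>0$, depending only on $K$ and $\Lambda$, such that the following holds for $\eps\le\eps_0$.
\begin{enumerate}
\item If $S$ is $K$-regular on $\Lambda$, there is a unique coloring $a$ of $\Lambda$ such that \eqref{eq:coord} holds in the corner frame with $|z_e|\le C\sqrt\eps$ and $|\alpha_e|\le C\eps$.
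\item Let $E_a$ be the event that $S$ is $K$-regular with coloring $a$, and let $a'$ be a coloring of $\Lambda$ that agrees with $a$ on the boundary edges. Let $\mathcal F$ be the $\sigma$-algebra of the spins that are not interior to $\Lambda$. Every Gibbs state $\mu$ for an interaction \eqref{eq:U} satisfies
\[
\mu\big(d_\Lambda(S,a')\le C\sqrt\eps\ \big|\ \mathcal F\big)\ge e^{-C}\mu(E_a\mid\mathcal F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants in this proof depend on $K$ and $\Lambda$.

(1) By \eqref{eq:120}, the corner frame is defined. Let $z_e$ be the vertical components in this frame. They are $O(\eps)$ on the corner face. Suppose that they are $O(\sqrt\eps)$ on a face containing an interior edge $e$, say the face of $e^+$. The vector $S_{e^+}\times S_e$ has length $\sqrt3/2+O(\eps)$ and horizontal part $O(\sqrt\eps)$. Thus $t_e\le K\sqrt\eps$ forces $z_{e^-}=O(\sqrt\eps)$, and the bound on $L_f$ controls the third spin of the face of $e^-$. By induction, $z_e=O(\sqrt\eps)$ on all of $\Lambda$.

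Let $v_e$ be the unit complex number in the direction of the horizontal part of $S_e$. Since $z_e^2=O(\eps)$, the three numbers $v_e$ of a face have sum $O(\eps)$. The ratio of any two of them is therefore $\zeta^{\pm1}+O(\eps)$. As $v_{e_0}=1$, each $v_e$ is within $O(\eps)$ of a cube root of unity, and these roots are distinct on each face.

(2) Fix the spins that are not interior to $\Lambda$. This fixes the corner frame. Let $\Phi$ rotate each $S_e$ about the vertical axis by the angle $2\pi(a'(e)-a(e))/3$. It moves only interior spins and preserves their product measure. On $E_a$ it replaces $a$ by $a'$ in \eqref{eq:coord} and leaves $z$ and $\alpha$ unchanged. Hence, for $S\in E_a$, we have $d_\Lambda(\Phi S,a')=O(\sqrt\eps)$. The vertical part of each $L_f$ is unchanged. Its horizontal part is at most $\sum_{e\subset f}(|\alpha_e|+z_e^2)=O(\eps)$, because $a'$ is a coloring. So $\beta H_\Lambda(\Phi S)=O(1)$. The terms $\psi_B$ change by $O(1)$ in total. The conditional density at $\Phi S$ is therefore at least $e^{-C}$ times the conditional density at $S$.
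\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
In Step 1 we add to the energy a penalty for each occurrence of the pattern. In Step 2 we find one Gibbs state of the penalized model in which the pattern still occurs. In Step 3 we use convexity to pass to all Gibbs states of the original model.

\medskip\noindent
\textbf{Step 1: The penalized model.}
After translating $c$ and $D$, we may assume that $D\subset\Delta_s$ for some $s$. Only the restriction of $c$ to $\Delta_s$ matters, so we may also assume that $c$ is $W_s$-invariant. Take $r=3s$. Then $W=W_r\subset W_s$, so $c$ is $W$-invariant. Define
\[
\psi(S)=\max\{0,\,1-d_\Delta(S,c)/\eta\},\qquad U=\beta H_\Delta+\psi .
\]
Each block $B$ contains six $W_s$-images of $\Delta_s$ around its center. One of them is $\Delta_s+x_B$ for a translation $x_B$ in $W_s$. The points $x_B\in B$ are distinct, and by the invariance of $c$,
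\begin{equation}\label{eq:occurs}
\psi_B(S)>0\quad\Longrightarrow\quad d_D(\tau_{x_B}S,c)<\eta .
\end{equation}

\medskip\noindent
\textbf{Step 2: A lower bound for $\langle\psi\rangle_U$.}
There are finitely many $W$-invariant colorings $a$. For each of them choose $a'$ as in Lemma~\ref{lem:color}. Let $\Lambda\supset\Delta$ be a triangle made of blocks, so large that all edges changed in any of these choices are interior to $\Lambda$.

Choose a finite continuous partition of unity on the space of spin configurations in $\Delta$, such that each spin varies by less than $1$ on the support of each member. If it has $J$ members, one of them, say $\chi$, satisfies $\langle\chi\rangle_U\ge1/J$. By Corollary~\ref{cor:reflect} there is $\mu\in\mathcal G(U)$ with
\[
\mu\Big(\prod_{B\subset\Lambda}\chi_B\Big)\ge2\delta_1,
\]
where $\delta_1>0$ is independent of $\beta$ and $\eta$. By Corollary~\ref{cor:tight} there is $K$, also independent of $\beta$ and $\eta$, such that $S$ is $K$-regular on $\Lambda$ with probability at least $1-\delta_1$. Hence, with probability at least $\delta_1$, the configuration is $K$-regular and
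\[
|S_{w_Be}-S_e|<1\qquad\text{for all }B\subset\Lambda,\ e\subset\Delta .
\]
Spins of different colors are at distance $\sqrt3+O(\sqrt\eps)$. For large $\beta$, the coloring of such a configuration is therefore the restriction of a $W$-invariant coloring. Thus $\mu(E_a)\ge3^{-N_r}\delta_1$ for some $W$-invariant $a$.

Now apply Lemma~\ref{lem:recolor}(2) to $a$ and $a'$. On $\Delta$, the coloring $a'$ is a permutation of $c$, so $d_\Delta(S,c)\le d_\Lambda(S,a')$. Once $\beta$ is so large that $C\sqrt\eps\le\eta/2$, we obtain
\begin{equation}\label{eq:psi}
\langle\psi\rangle_U\ge\mu(\psi)\ge\tfrac12e^{-C}3^{-N_r}\delta_1=:\delta_2 .
\end{equation}
The constant $\delta_2$ is independent of $\beta$ and $\eta$.

\medskip\noindent
\textbf{Step 3: Removing the penalty.}
Let $G$ be the sum of $\psi_B$ over the six blocks around the origin, one of which is $\Delta$. The $\Gamma$-translates of $G$ cancel the penalty, so $P(U,G)=P(\beta H_\Delta,0)$. By (G2) and \eqref{eq:psi},
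\[
P(\beta H_\Delta,0)-P(U,0)\ge\langle G\rangle_U\ge\delta_2 .
\]
Let $\mu$ now be any Gibbs state of the antiferromagnet. Let $\Lambda_n$ be the union of the blocks contained in the disc $\{|z|\le n\}$, and let $k_n$ be their number. By (G1),
\[
\mu\Big(\exp\Big(-\sum_{B\subset\Lambda_n}\psi_B\Big)\Big)\le e^{O(n)}\frac{Z_{\Lambda_n}[U]}{Z_{\Lambda_n}(\beta)}\le\exp\Big(-\frac{\delta_2k_n}6+o(n^2)\Big).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $\sum_{B\subset\Lambda_n}\psi_B\ge\delta_2k_n/12$ for all large $n$. Since $k_n/\#V_n\to2/r^2$, the theorem follows from \eqref{eq:occurs}, with $\delta=\delta_2/(6r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\mu_\infty$ be a zero-temperature limit. By Corollary~\ref{cor:tight} with $r=1$ and $\psi=0$, the continuous functions $L_f$ and $t_e$ tend to zero in probability. They therefore vanish on the support of $\mu_\infty$. On the support, the spins of each face thus span a plane, and adjacent faces have the same plane. So the support is contained in $\mathcal C$.

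Conversely, fix $c$ and $D$. The event $\{d_D(S,c)\le\eta\}$ is closed, so by \eqref{eq:prob} it has $\mu_\infty$-probability at least $\delta$. Letting $\eta\to0$ gives $\mu_\infty(d_D(S,c)=0)\ge\delta$. By the theorem of Dobrushin and Shlosman \cite{DS}, every Gibbs state of a smooth, rotation-invariant, finite-range interaction in two dimensions is rotation-invariant. Hence $\mu_\infty$ is rotation-invariant. For every $\rho\in SO(3)$ and every $D$, its support then contains a configuration equal to $\rho S^c$ on $D$. The support is closed, so it contains $\rho S^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Since $Y_n\ge0$, Proposition~\ref{prop:main} gives
\[
\lim_{n\to\infty}n^{-2}\log Z_{\Delta_n}(\beta)=\tfrac{11}4\log\eps+O(1).
\]
As $N_n/n^2\to3/2$ and $\eps=\beta^{-1/2}$, this is \eqref{eq:free}.

For \eqref{eq:angle} we may assume that $K\ge16$, by enlarging $C$. Let $f,f'$ be the faces at $e$. By Corollary~\ref{cor:tight} and Markov's inequality, with probability at least $1-C/\log K$ we have $K^{-1/2}\le u_e\le K$ and $|L_f|,|L_{f'}|\le K\eps$. On this event,
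\[
0\le u_e-\beta^{1/4}t_e\le3K\sqrt\eps\le3/K .
\]
Since $K^{-1/2}-3/K\ge1/K$, the claim follows.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The ordered moment}

\begin{proof}[Proof of Corollary~\ref{cor:moment}]
Index the three spins of a face by $c_*$, and take their Fourier transform on $\Z/3$. The two nontrivial coefficients are $M_f/\sqrt2$ and its conjugate. Parseval's identity gives $|M_f|\le1$.

Let $f,f'$ be the faces at an edge $e$. Call $e$ \emph{flat} if $d_{f\cup f'}(S,c)<1/100$, where $c$ is the $q=0$ coloring. In $S^c$, the two remaining spins of $f'$ are those of $f$ with their mirror positions exchanged, whereas $c_*$ is mirror symmetric. Using $\zeta+\zeta^2=-1$ and $L_f=0$, we find that in this state
\[
\tfrac12(M_f+M_{f'})=\tfrac1{\sqrt2}\zeta^{-c_*(e)}S^c_e .
\]
Hence $\frac12|M_f+M_{f'}|\le1/\sqrt2+\sqrt2/100<3/4$ whenever $e$ is flat. Every parallelogram is tiled by rhombi $f\cup f'$. It therefore suffices to show that each edge is flat with probability bounded below. For a translation-invariant Gibbs state, this is \eqref{eq:prob}.

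Now let $\mu$ be the measure on the torus, which has $n^2$ vertices, $3n^2$ edges and $2n^2$ faces. Step 3 in the proof of Proposition~\ref{prop:main} bounds its partition function below by $C^{-n^2}\eps^{(11n^2+1)/2}$. The torus contains an upward and a downward triangle of side $n-3$ with no common edge. Let $Y$ be the sum of the corresponding two copies of $Y_{n-3}$. Discarding the energy of the other faces and applying \eqref{eq:upper} twice, we get
\[
\mu(e^Y)\le C^{n^2}\eps^{-Cn}\le (C')^{n^2},
\]
because $n\ge\log\beta$. By Jensen's inequality and the symmetries of the torus, \eqref{eq:tight} holds for $\mu$ with an absolute constant. So for an absolute $K$, the configuration is $K$-regular on $\Delta_3$ with probability at least $1/2$, and $\mu(E_a)\ge3^{-N_3}/2$ for some coloring $a$ of $\Delta_3$.

If $a(e^+)\ne a(e^-)$ for some interior edge $e$, then $e$ is flat on $E_a$ for large $\beta$. Otherwise $a$ is a permutation of $c_*$, and the six edges at the center of $\Delta_3$ carry only two colors. Exchanging these gives a coloring $a'$ with the same boundary values, and $a'(e^+)\neq a'(e^-)$ for the interior edge $e$ of a corner face. Lemma~\ref{lem:recolor}, whose proof applies unchanged on the torus, shows that $e$ is flat with probability bounded below. In both cases the bound extends to all edges by symmetry.
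\end{proof}

\subsection{Residual entropy}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Let $\mu$ be a translation-invariant Gibbs state at large $\beta$, and let $\Lambda=\Delta_3$. Apply \eqref{eq:prob} to $c_*$ and the edges of $\Lambda$, with $\eta=1/4$. Together with Corollary~\ref{cor:tight}, it gives absolute constants $K$ and $\delta_1>0$ such that $\mu(E_a)\ge\delta_1$ for some permutation $a$ of $c_*$.

Let $a'$ and $e$ be as at the end of the previous proof. Then $\omega_e=1$ on $E_a$, and $\omega_e=0$ when $d_\Lambda(S,a')\le C\sqrt\eps$. By Lemma~\ref{lem:recolor}, both values of $\omega_e$ have conditional probability at least $e^{-C}\mu(E_a\mid\mathcal F)$ given $\mathcal F$. The entropy of a two-point distribution is at least its smaller weight. So the conditional entropy of $\omega_e$ given $\mathcal F$ is at least $e^{-C}\delta_1$.

The triangles $\Delta_3+3x$, $x\in\Z[\zeta]$, have no edges in common, and $\omega_{e+3x}$ depends only on the spins in $\Delta_3+3x$. By translation invariance and the chain rule, any $k$ of these variables have joint entropy at least $ke^{-C}\delta_1$. The field $\omega$ thus has entropy at least $\delta=e^{-C}\delta_1/9$ per vertex under $\mu$.

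Under a zero-temperature limit, $S_{e^+}\cdot S_{e^-}\in\{1,-\frac12\}$ almost surely by Theorem~\ref{thm:2}. Each $\omega_e$ is therefore almost surely continuous, and the laws of $\omega$ converge weakly. The bound passes to the limit because the entropy per vertex is upper semicontinuous on translation-invariant measures over a finite alphabet. Finally, a measure concentrated on periodic configurations has entropy zero.
\end{proof}

\end{document}
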